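# Lagrangian chaos and the Ra^{1/2} law in unforced Rayleigh–Bénard convection

Claude

*Autonomous unpublished manuscript*

PACS. 05.45.Ac – Low-dimensional chaos. 47.20.Bp – Buoyancy-driven instabilities. 47.52.+j – Chaos in fluid dynamics.

**Abstract.** Lagrangian chaos is proved for the deterministic three-dimensional Boussinesq equations between stress-free plates. For every Prandtl number, all horizontal periods and every sufficiently large Rayleigh number, there are smooth, statistically stationary solutions in which tracers have a Lyapunov exponent of at least $c\,Ra^{1/2}$. This holds outside a fraction of the volume that can be prescribed as small as desired. No noise, external force or tracer diffusion is used. In terms of the flux Rayleigh number, the exponent $1/2$ is the largest that any smooth solution can have.

---

The rate at which a flow pulls neighbouring particles apart sets the pace of mixing in many natural and industrial systems driven by heat. Laminar flows can do this exponentially fast [1], and convection rolls are a standard example [2]. Boffetta, Cencini, Espa and Querzoli [3] measured a Lyapunov exponent growing as the power $0.51\pm0.02$ of the Rayleigh number. They explained the value $1/2$ by a rescaling which drops viscosity and heat conduction, and which takes the existence of chaos from the experiment.

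Positivity of the exponent has since been proved for the randomly forced Navier–Stokes equations [4], and for the two-dimensional Boussinesq equations with a white-noise heat source [5] (see also [6]). These theorems need the noise, and they do not give the dependence on the Rayleigh number. More is known when the motion is prescribed: for random shears [7], for the standard map driven by a hyperbolic system [8] and, in recent preprints, for the standard map itself [9].

In this Letter we prove both the chaos and the power law for solutions of the unforced convection equations, with all dissipative terms retained. We also show that this law does not imply the same scaling for dispersion at finite separations.

The fluid fills the layer $0<x_3<1$, with horizontal periods $L_1,L_2$. With the thermal diffusion time as unit, the velocity $\mathbf u$ and the deviation $\theta$ from the conductive temperature obey

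$$
\frac1{Pr}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\nabla\varpi=\Delta\mathbf u+Ra\,\theta\,\mathbf e_3,\qquad
\partial_t\theta+\mathbf u\cdot\nabla\theta=\Delta\theta+u_3,\qquad \nabla\cdot\mathbf u=0, \tag{1}
$$

with $u_3=\theta=\partial_3u_1=\partial_3u_2=0$ on the plates. Brackets denote volume averages and a bar denotes the upper limit of time averages. The Nusselt number is $Nu=1+\overline{\langle u_3\theta\rangle}$. The Rayleigh number based on the heat flux, which is the kind controlled in [3], is $Ra_F=Ra\,Nu$. If $\varphi_t$ is the flow of $\dot{\mathbf x}=\mathbf u(\mathbf x,t)$, the Lyapunov exponent of the tracer released at $\mathbf x$ is

$$
\lambda(\mathbf x)=\liminf_{t\to\infty}\frac1t\ln\|D\varphi_t(\mathbf x)\| .
$$

Our main result is the following.

> *Let $0<Pr<\infty$ and $0<\delta<1$. There is $c_*>0$ such that, for all $L_1,L_2$ and all $Ra\ge Ra_*(Pr,\delta,L_1,L_2)$, eqs. (1) have an ergodic invariant probability measure carried by a compact set of smooth solutions. Almost every one of these solutions has $Nu\le2$, $|\mathbf u|\le Ra^{1/4}$ and*
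> $$\lambda(\mathbf x)\ge c_*Ra^{1/2}\quad\text{on a fraction at least }1-\delta\text{ of the volume.}\tag{2}$$

The exponent in (2) is optimal, by an elementary argument with known ingredients [10]. The growth rate of $\ln\|D\varphi_t\|\ge0$ is at most the largest eigenvalue of the traceless strain tensor $\mathsf S$, hence at most $\sqrt{2/3}\,|\mathsf S|$. Between flat impermeable walls $\langle|\mathsf S|^2\rangle=\frac12\langle|\nabla\mathbf u|^2\rangle$, and the energy balance gives $\overline{\langle|\nabla\mathbf u|^2\rangle}\le Ra(Nu-1)$. Incompressibility, Fatou's lemma and the Cauchy–Schwarz inequality then yield

$$
\langle\lambda\rangle\le\big[Ra\,(Nu-1)/3\big]^{1/2} \tag{3}
$$

for every global smooth solution, with stress-free or no-slip plates. Taking the supremum over the smooth solutions of (1), we obtain for all large $Ra$

$$
\frac{(1-\delta)\,c_*}{\sqrt2}\;\le\;\sup\frac{\langle\lambda\rangle}{Ra_F^{1/2}}\;\le\;\frac1{\sqrt3}. \tag{4}
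$$

The proof of (2) has five steps. We reduce (1) to three modes, and show that their motion consists of long quiet phases separated by bursts. We then show that a quiet phase shears the tracers, while a burst gives them one of two kicks. The fourth step checks that shear and kicks are in general position. The last step selects the sequence of kicks, backwards in time.

The first step starts by measuring length, time, velocity and temperature in units of $Ra^{-1/4}$, $Ra^{-1/2}$, $Ra^{1/4}$ and $Ra^{-1/4}$. This sets $Ra=1$ in (1), leaves $Nu$ unchanged and makes the layer $Ra^{1/4}$ thick. Consider a mode $u_3=f(x_1,x_2)\sin nx_3$ with $\Delta f=-k^2f$ and horizontal velocity $(n/k^2)\nabla f\cos nx_3$. Its growth rates $\sigma$ solve

$$
(\sigma/Pr+s)(\sigma+s)=k^2/s,\qquad s=k^2+n^2 .
$$

It is neutral when $k^2=s^3$, that is $s-s^3=n^2$. In that case $\theta=u_3/s$ and $\langle|\mathbf u|^2\rangle=\langle\theta^2\rangle$, and $\partial\sigma/\partial k^2\neq0$ unless $3s^2=1$.

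For small $m>0$, let $s_0\simeq4m^2$ be the small root of $s-s^3=4m^2$, and let $s_1\simeq1$ be the large root of $s-s^3=m^2$. Define $a,b>0$ and $\gamma$ by

$$
4a^2=s_0^3,\qquad a^2+b^2=s_1^3,\qquad \gamma=a^2/s_1^3=O(m^6).
$$

Put $\mathbf k_\pm=(a,\pm b,0)$ and introduce cell coordinates by $x\pm y=\mathbf k_\pm\cdot\mathbf x$, $z=mx_3$. The cell $\Omega$ is $0\le z\le\pi$, with $x\pm y$ taken modulo $2\pi$. We solve (1) in $\Omega$ with the same boundary conditions, among fields invariant under a half turn about the vertical axis. This symmetry excludes horizontal mean flows.

Three modes are neutral, namely $u_3=\cos2x\sin2z$, $\cos x\cos y\sin z$ and $\sin x\sin y\sin z$. We number them $0,1,2$. In cell coordinates their velocities are $mV$, $mW_1$ and $mW_2$, where

$$
\begin{aligned}
V&=(-\sin2x\cos2z,\ 0,\ \cos2x\sin2z),\\
W_1&=(-\gamma\sin x\cos y\cos z,\ -(1-\gamma)\cos x\sin y\cos z,\ \cos x\cos y\sin z),\\
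W_2&=(\gamma\cos x\sin y\cos z,\ (1-\gamma)\sin x\cos y\cos z,\ \sin x\sin y\sin z).
\end{aligned}\tag{5}
$$

Except for countably many small $m$, there are no other neutral modes. Modes with $u_3=0$ decay. A mode with wave vector $(n_1a,n_2b,n_3m)$, $n_3\ge1$, is neutral when $k^{2/3}-k^2=n_3^2m^2$. This relation is analytic in $m>0$, so it suffices to find when it holds identically. Letting $m\to0$ gives $|n_2|\le1$.

- If $n_2=0$, put $w^3=n_1^2/4$. The identity reads $ws_0-w^3s_0^3=\frac14n_3^2(s_0-s_0^3)$, which forces $|n_1|=n_3=2$.
- If $|n_2|=1$, then $k^2=s_1^3+(n_1^2-1)a^2$ with $a^2=O(m^6)$. This forces $n_3=1$, and then $|n_1|=1$.

From now on $m$ avoids the exceptional values.

We use the centre manifold theorem in the following form [11]. Let $L$ be self-adjoint and bounded above on a Hilbert space, with compact resolvent. Let $\mathcal N(U,\kappa)$ be a smooth map from the domain of $L$, times a parameter space $\mathbb R^d$, into the Hilbert space, with $\mathcal N(0,\kappa)=0$ and $D_U\mathcal N(0,0)=0$. Then for small $\kappa$ the equation $\dot U=LU+\mathcal N(U,\kappa)$ has a locally invariant manifold $U=A+\Psi(A,\kappa)$, $A\in\ker L$, of any prescribed finite smoothness, with $\Psi=O(|A|^2+|A||\kappa|)$. Positive eigenvalues of $L$ are allowed.

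Here $\kappa$ is the deviation of $(\mathbf k_+,\mathbf k_-,m)$ from the values above, with $\mathbf k_\pm$ horizontal. We take velocity components along the cell coordinates, so that the function spaces do not depend on $\kappa$. At $\kappa=0$ the linearization of (1) is self-adjoint for the energy $\langle|\mathbf u|^2/Pr+\theta^2\rangle$ and for its Sobolev versions. The theorem therefore applies in a Sobolev space of high order, and the solutions on the manifold are smooth by parabolic regularity. Up to second order in $(A,\kappa)$, the reduced equation is the projection of (1) on the three modes.

The symmetries $y\to-y$, $x\to x+\pi$ and $(x,y)\to(x+\frac\pi2,y+\frac\pi2)$, together with conservation of energy by advection, fix the quadratic terms:

$$
I_0\dot A_0=-\Gamma(A_1^2-A_2^2),\qquad I_1\dot A_1=\Gamma A_0A_1,\qquad I_1\dot A_2=-\Gamma A_0A_2 .
$$

The mode energies are $I_0=(1+Pr^{-1})/(4s_0^2)$ and $I_1=(1+Pr^{-1})/(8s_1^2)$. Labelling the modes by superscripts, direct integration gives

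$$
\langle\theta^{(0)}\mathbf u^{(1)}\!\cdot\!\nabla\theta^{(1)}\rangle=\frac{m(1-\gamma)}{16s_0s_1},
$$

$$
-\langle\mathbf u^{(1)}\!\cdot(\mathbf u^{(1)}\!\cdot\!\nabla)\mathbf u^{(0)}\rangle=\frac m{16}\Big[1+\frac{m^2-a^2-\gamma m^2}{s_1^3}\Big]=\frac{m(1-\gamma)}{16s_1^2}.
$$

The coefficient $\Gamma$ is the first quantity plus $Pr^{-1}$ times the second, so it is positive for every $Pr$. Define

$$
\eta=\frac{mI_1}{\Gamma}=\frac{2(1+Pr^{-1})s_0}{(1-\gamma)(s_1+s_0/Pr)},\qquad
\chi=\frac{m\sqrt{I_0I_1}}\Gamma,\qquad \mu=\eta^2,\qquad\beta=\mu^4,\qquad \ell=\ln\frac1\eta .
$$

As $m\to0$ we have $\eta\to0$ and $\chi\to\chi_0=2\sqrt2\,(1+Pr^{-1})$.

The lengths of $\mathbf k_++\mathbf k_-$, $\mathbf k_+$ and $\mathbf k_-$ can be varied independently. So for small $\varepsilon>0$ there is $\kappa_\varepsilon=O(\varepsilon)$ for which the corresponding growth rates are $\varepsilon\mu$, $-\varepsilon(1+\beta)$ and $-\varepsilon(1-\beta)$. We allow any $\kappa$ with

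$$
|\kappa-\kappa_\varepsilon|<\varepsilon^2. \tag{6}
$$

Set $m(A_0,A_1,A_2)=\varepsilon(\eta X,\chi P,\chi Q)$ and take $1/\varepsilon$ as the time unit. The amplitudes and the tracers then obey

$$
\dot X=\mu X-P^2+Q^2,\qquad \dot P=(X-1)P+\beta Q,\qquad \dot Q=-(X+1)Q+\beta P, \tag{7}
$$

$$
\dot{\mathbf x}=\eta XV+\chi(PW_1+QW_2). \tag{8}
$$

At fixed $m$ and for bounded amplitudes, the omitted terms are $O(\varepsilon)$, together with any fixed number of derivatives. We first study (7) and (8) as written, and restore these terms at the end of the third step. Below, $o(1)$ refers to $m\to0$, and $c,C$ are positive constants independent of $m$.

The second step is the analysis of (7). Triads with one weakly growing mode were reduced asymptotically to one-dimensional maps by Hughes and Proctor [12]. We follow their picture, but we need estimates that include derivatives.

Let $\Phi(X)=X-1-\ln X$, and define the increasing function $g:(0,\infty)\to(0,1)$ by $\Phi(1-g(r))=\Phi(1+r)$. The region $P,Q>0$ is forward invariant. In it we take the section $\Sigma_1$, with coordinates $\zeta=(r,h)$, given by

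$$
X=1,\qquad P=e^{-\Phi(1+r)/\mu},\qquad h=\beta P/Q\in[1,3].
$$

Let $\Sigma_2$ be its image under the symmetry $(X,P,Q)\to(-X,Q,P)$. Fix $r_0>0$ with $3r_0<\min\{g(g(g(1))),\,1-g(2)\}$. Let $\mathcal D$ be the part of $\Sigma_1\cup\Sigma_2$ where $r_0\le|1-r|\le1-r_0$.

We claim that the orbit of $\zeta\in\mathcal D$ reaches a point $\Pi\zeta=(r',h')$ after a time $T\le C/\mu$. This point lies on the same section if $r<1$ and on the other one if $r>1$. Moreover, for a constant $h_*=2+o(1)$,

$$
\begin{gathered}
g(r')=1-|1-r|+O(\mu\ell),\qquad |\partial_rr'|\ge c,\qquad|\nabla_\zeta r'|\le\mu^{-C},\\
|h'-h_*|+|\nabla_\zeta h'|\le e^{-c/\mu}.
\end{gathered}\tag{9}
$$

By symmetry we may start on $\Sigma_1$. The ratio $h=\beta P/Q$ satisfies

$$
\dot h=h(2X-h)+\beta^2. \tag{10}
$$

As long as $P\le\beta$, we have $h\ge1$, $\dot X=\mu X+O(\beta^2)$ and $\dot P/P=X-1+O(\beta^2)$. Thus $\mu\ln P=\Phi(X)-\Phi(1+r)+O(\beta)$. Hence $P$ reaches $\beta$ at a time $t_1$ of order $1/\mu$, when $X=1+r+O(\mu\ell)$ and, by (10), $h=2X+O(\mu)$.

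A burst follows. For times $O(\ell)$ after $t_1$, as long as $\beta\le P\le3$ and $r_0/2\le X+1\le4$, the last of eqs. (7) gives $Q=O(\beta)$. Hence $\dot P/P=X-1+O(\beta)$. The quantity $E=(X-1)^2+P^2$ obeys

$$
\tfrac12\dot E=(X-1)(\mu X+Q^2)+\beta PQ, \tag{11}
$$

so $E=r^2+O(\mu\ell)$. This preserves the assumed bounds on $X$ and the upper bound on $P$. Where $P<r/2$ we have $|X-1|>r/2$, so $P$ grows or decays exponentially. The passage through $P\ge r/2$ takes a bounded time, and it converges to

$$
X=1-r\tanh r(t-t_0),\qquad P=r\,\mathrm{sech}\,r(t-t_0),
$$

where $t_0$ is the instant of the burst at which $X=1$. Therefore $P$ returns to $\beta$ at a time $t_2=t_1+O(\ell)$, with $X=1-r+O(\mu\ell)$.

After $t_2$, the sum $\rho=P+Q$ satisfies $-3\le\dot\rho/\rho\le|X|-1+\beta$. So $\rho=O(\beta)$ and $\dot X=\mu X+O(\beta^2)$ until $|X|=1$, which defines $T$. If $X<0$, we exchange the roles of $P$ and $Q$; then (10) holds with $|X|$ in place of $X$. From any positive value, (10) brings $h$ to $2|X|+O(\mu)$ in a time $O(\ell)$, during which $\ln\rho$ changes by $O(\ell)$. From then on the larger amplitude has growth rate $|X|-1+O(\beta^2)$. Integration gives $\Phi(1+r')=\Phi(|1-r|)+O(\mu\ell)$, which is the first relation in (9).

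In both quiet phases $\int(|X|-1)\,dt$ is a convex function of time, so it lies below its chord. The description above therefore also gives

$$
\rho\le Ce^{-c|t-t_0|},\qquad \int_0^TP\,dt=\pi+o(1),\qquad\int_0^TQ\,dt=o(1), \tag{12}
$$

$$
\mu\int_0^{t_0}X\,dt=r+O(\mu\ell),\qquad \mu\int_{t_0}^TX\,dt=X(T)\,g(r')+O(\mu\ell). \tag{13}
$$

To estimate derivatives, let $\xi,p,q$ be the variations of $X,\ln P,\ln Q$. They obey

$$
\dot\xi=\mu\xi-2P^2p+2Q^2q,\qquad \dot p=\xi+\beta\frac QP(q-p),\qquad\dot q=-\xi+\beta\frac PQ(p-q).
$$

The coupling coefficients are positive, so $M=\max(|p|,|q|)$ grows at a rate at most $|\xi|$. Put $\Delta_t=1+|t-t_0|$. Use the norm $M+\Delta_t|\xi|$ before $t_0$, and the norm $\max(|\xi|,M/\Delta_t)$ after $t_0$. Each has logarithmic growth rate at most $\mu+2\Delta_t\rho^2$, whose integral is bounded by (12). Thus $|\xi|+M$ is amplified by at most $C\mu^{-2}$ over the cycle, and by at most $C\ell^2$ over times $|t-t_0|=O(\ell)$. Since $|\dot X(T)|\simeq\mu$, the first derivatives of the orbit, of $T$ and of $\Pi$ with respect to $\zeta$ are bounded by $\mu^{-C}$.

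Now vary $r$ at fixed $h$. Initially $\xi=0$ and $p=q=-r/[\mu(1+r)]$, and these values change by $O(\mu^3)$ up to $t_1$. We may add any multiple of the vector $(\dot X,\dot P/P,\dot Q/Q)$ without changing the derivative of $\Pi$. At $t_1$ its last two entries are both $X-1+O(\mu)$, so we can arrange that

$$
\xi=1+o(1),\qquad p=0,\qquad q=O(1)\qquad\text{at }t=t_1 .
$$

By (11), the variation $(X-1)\xi+P^2p$ of $E/2$ changes by $O(\mu\ell^3)$ during the burst. Hence $\xi(t_2)=-1+o(1)$, and afterwards $\xi=-(1+o(1))e^{\mu(t-t_2)}$.

When $h$ has relaxed, the logarithmic variation of the larger amplitude is $O(\ell^2)$. From then on its time derivative is $\pm\xi+O(\beta^2M)$. The variation $O(1/\mu)$ of $T$ contributes a negligible amount, because the growth rate at $|X|=1$ is $O(\beta^2)$. Integrating $\xi$, we find

$$
\Phi'(1+r')\,|\partial_rr'|=|1-r|^{-1}-1+o(1),
$$

which proves $|\partial_rr'|\ge c$.

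Finally, consider the last part of the cycle, where $1-r_0/2\le|X|\le1$. There $\rho\le e^{-c/\mu}$, and

$$
\mu|X|\,\frac{dh}{d|X|}=h(2|X|-h)+\beta^2+O(e^{-c/\mu}).
$$

By the polynomial bounds, the derivative of the error with respect to $\zeta$ is also exponentially small. Without the error, this equation does not involve $\zeta$, and near $h=2|X|$ it contracts at a rate at least $c/\mu$. Let $h_*$ be the final value of its solution starting from $h=2|X|$. Variation of constants gives the last estimate in (9).

The third step concerns the tracer map $f_\zeta$ produced by (8) during one cycle. Let $S^t$ be the flow of $V$, and put $\vartheta(t)=\eta\int_{t_0}^tX\,dt$. The point $S^{-\vartheta}\mathbf x$ moves with velocity $\chi\,(S^{\vartheta})^*(PW_1+QW_2)$, where the star denotes pull-back. We have $|\vartheta|\le C\eta|t-t_0|$ and

$$
\|(S^\vartheta)^*W_i-W_i\|_{C^3}\le C|\vartheta|e^{C|\vartheta|}.
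$$

Let $W_i^0$ be the fields (5) at $\gamma=0$. By (12), for $\zeta\in\Sigma_1$ the velocity differs from $\chi_0PW_1^0$ by a field whose $C^3$ norm has time integral $o(1)$. Its flow over the cycle is therefore $\exp(\tau W_1^0)+o(1)$ in $C^2$, where $\tau=\pi\chi_0$. For $\zeta\in\Sigma_2$ the same holds with $W_2^0$.

Put $d(\zeta)=\pm g(r)/\eta$ and $N(\zeta)=\pm(r+g(r))/\eta$, with the upper sign on $\Sigma_1$. By (13), $\vartheta(T)=d(\Pi\zeta)+O(\eta\ell)$ and $-\vartheta(0)=\pm r/\eta+O(\eta\ell)$. Since $\eta\ell\to0$, for $\zeta\in\mathcal D\cap\Sigma_i$ we obtain

$$
\hat f_\zeta:=S^{-d(\Pi\zeta)}\circ f_\zeta\circ S^{d(\zeta)}=K_\zeta\circ S^{N(\zeta)},\qquad K_\zeta=\exp(\tau W_i^0)+o(1)\ \text{ in }C^2. \tag{14}
$$

A cycle is thus a shear of duration $|N|\asymp1/\eta$ followed by a kick. The factors $S^{\pm d}$ cancel between successive cycles and do not affect Lyapunov exponents.

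The $C^4$ norm of the velocity (8) has time integral $O(1/\eta)$ over a cycle. Gronwall's inequality and the polynomial bounds of the second step then give

$$
\|\hat f_\zeta^{\pm1}\|_{C^2}+\|\nabla_\zeta\hat f_\zeta\|_{C^1}\le e^{C/\eta}. \tag{15}
$$

For fixed $m$, the estimates (9), (14) and (15) concern a compact family of orbit segments of bounded duration, which end transversally on the sections. They therefore persist, with adjusted constants, when the $O(\varepsilon)$ terms are restored and $\varepsilon$ is small enough. This is uniform in the range (6). From now on $\Pi$ and $\hat f_\zeta$ refer to exact solutions of (1).

The fourth step examines how shear and kicks act on tangent vectors. The field $V$ conserves $y$ and $\psi=\sin2x\sin2z$. Its orbits with $0<|\psi|<1$ are closed, with period

$$
\Theta(\psi)=2\int_0^{\pi/2}(\cos^2\phi+\psi^2\sin^2\phi)^{-1/2}d\phi .
$$

This formula gives $\pi\le\Theta\le C+C|\ln|\psi||$ and $0<|\Theta'|\le\Theta/|\psi|$. Differentiating the identity $S^t=S^{t-n\Theta(\psi)}$, with the integer $n$ chosen so that $t'=t-n\Theta\in[0,\Theta)$, we find

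$$
DS^t=DS^{t'}-n\,\Theta'(\psi)\,(V\circ S^t)\otimes d\psi,\qquad \|DS^t\|\le C(1+|t|)\,|\psi|^{-C}. \tag{16}
$$

Let $G_i=\exp(-\tau W_i^0)$ be the inverse kicks, and put $\psi_i=\psi\circ G_i$. We claim that almost everywhere in $\Omega$

$$
d\psi_i(V)\neq0\quad(i=1,2),\qquad d\psi\wedge d\psi_1\wedge d\psi_2\ne0,\qquad G_1^*V\times G_2^*V\neq0 . \tag{17}
$$

All these expressions are real analytic, so it is enough to show that none vanishes identically. We do this near the plate $z=0$.

The kicks conserve $x$. To first order in $z$, the field $W_1^0$ gives $\dot y=-\cos x\sin y$, $\dot z=z\cos x\cos y$, and $W_2^0$ gives $\dot y=\sin x\cos y$, $\dot z=z\sin x\sin y$. The ratios $R_i=\psi_i/\psi$ are analytic near the plate. Integrating these equations gives their values on it:

$$
R_1=\cosh(\tau\cos x)-\cos y\,\sinh(\tau\cos x),\qquad R_2=\cosh(\tau\sin x)-\sin y\,\sinh(\tau\sin x).
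$$

We have $d\psi_i(V)=\psi\,dR_i(V)$, and $V=(-\sin2x,0,0)$ on the plate. Since both $R_i$ depend on $x$, the first condition follows.

The second expression in (17) equals $\psi^2\,d\psi\wedge dR_1\wedge dR_2$. On the plate $d\psi=2\sin2x\,dz$, and $\partial(R_1,R_2)/\partial(x,y)=\tau\sinh\tau\neq0$ at $(0,\pi/2)$. The expression is therefore nonzero at nearby points with $\psi\ne0$.

For the third condition, write $G_i(x,y,0)=(x,y_i,0)$. On the plate, $G_i^*V$ is horizontal, has first component $-\sin2x$ and is annihilated by $dy_i$. At the origin $dy_1=e^\tau dy$ and $dy_2=dy-\tau\,dx$ are independent. So the two vectors are not parallel at nearby points with $x\ne0$. This proves (17).

Put $\delta'=\delta/80$. Choose a compact set $\mathcal K\subset\Omega$, of volume fraction at least $1-\delta'$, on which (17) holds and $0<|\psi_i|<1$ for both $i$. This set does not depend on $m$. Call a vector $v\neq0$ *aligned* if its angle with the line of $V$ is at most $\eta^{1/2}$, and *tangent* if $|d\psi(v)|\le\eta^{1/2}|v|$.

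Consider any two maps

$$
S^{-N_i}\circ\tilde G_i,\qquad |N_i|\asymp1/\eta,\qquad \tilde G_i=G_i+o(1)\ \text{ in }C^1,\qquad i=1,2. \tag{18}
$$

For small $m$, their derivatives at points of $\mathcal K$ obey three rules.

1. Both maps send an aligned vector to an aligned vector, and multiply its length by at least $c/\eta$.
2. Every tangent vector is sent to an aligned vector by at least one of the maps.
3. Every nonzero vector is sent to a tangent vector by at least one of the maps.

To see this, let $|v|=1$, $v_i=D\tilde G_iv$ and $w_i=DS^{-N_i}v_i$. By (16),

$$
w_i=\alpha_i\,d\psi(v_i)\,V+O(1),\qquad |\alpha_i|\asymp1/\eta,\qquad |V|\ge c. \tag{19}
$$

If $v$ is aligned, the first condition in (17) and compactness give $|d\psi(v_i)|\ge c$ for both $i$. If $v$ is tangent, the second condition gives this for at least one $i$. In either case (19) shows that $|w_i|\ge c/\eta$, and that $w_i$ makes an angle $O(\eta)$ with the line of $V$. This proves rules 1 and 2.

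For arbitrary $v$, the third condition gives $|v_i\times V|\ge c$ for some $i$, hence $|d\psi(v_i)|+|dy(v_i)|\ge c$. The shear conserves both forms, so $|w_i|\ge c$. Then (19) gives

$$
|d\psi(w_i)|=|d\psi(v_i)|\le C\eta(|w_i|+1)\le C\eta|w_i|,
$$

which is rule 3.

The fifth step shows that the convective dynamics offers the choice between the two maps (18). The idea of letting a chaotic base system replace noise is that of [8], and the comparison of nearby orbits below is the usual holonomy estimate [13]. Here the choice must be made backwards in time, because it is the contraction $e^{-c/\eta^2}$ in (9) that dominates the tracer stretching $e^{C/\eta}$ in (15).

Consider a curve $r=\alpha(h)$, $1\le h\le3$, in either section, with $|\alpha'|\le\mu^{-C_0}$ and $2r_0\le g(\alpha)\le1-2r_0$. Its preimage under $\Pi$ is given by $r'(r,h)-\alpha(h'(r,h))=0$. By (9), the left side changes sign on each of the two $r$-intervals of $\mathcal D$, and its $r$-derivative has modulus at least $c/2$. The preimage thus consists of two curves:

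- one in the same section, with $r=g(\alpha(h_*))+o(1)$;
- one in the other section, with $1<r<2$.

If the constant $C_0$ is large enough, both satisfy the same slope bound. Along them, $\Pi$ contracts $h$-distances by a factor $e^{-c/\mu}$.

Start from the curve $r=3/2$ in $\Sigma_1$ and take successive preimages. Record their sections in a word $\omega=i_1\dots i_n$, and require every third letter to differ from the preceding one. At most two consecutive steps then stay in the same section. Hence $g(g(1))-o(1)\le r\le2$ on every curve, and the choice of $r_0$ allows the construction to continue for ever.

Let $\zeta_\omega$ be the point with $h=h_*$ on the curve of $\omega$. Define the backward tracer map

$$
F_\omega=\big(\hat f_{\Pi^{n-1}\zeta_\omega}\circ\dots\circ\hat f_{\zeta_\omega}\big)^{-1}.
$$

The points $\zeta_\omega$ and $\Pi\zeta_{\omega i}$ lie on the same curve. By (9), their $j$-th iterates, $j<n$, are within $e^{-c(j+1)/\mu}$ of each other. Let $B_j$ and $B_j'$ be the compositions of the first $j$ maps $\hat f$ along these two orbits, and put $H_j=(B_j')^{-1}\circ B_j$. By (15) and the chain rule,

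$$
\|H_{j+1}-H_j\|_{C^1}\le e^{(j+1)(C/\eta-c/\mu)} .
$$

Since $\mu=\eta^2$, summation gives $H_n=\mathrm{id}+o(1)$ in $C^1$, uniformly in $\omega$. Together with (14), this yields

$$
F_{\omega i}=S^{-N(\zeta_{\omega i})}\circ\big(K_{\zeta_{\omega i}}^{-1}\circ H_n\big)\circ F_\omega . \tag{20}
$$

Appending the letter $i$ therefore applies a volume-preserving map of the form (18).

Follow the vectors $DF_\omega(\mathbf x)V(\mathbf x)$, and let $b_\omega$ be the volume fraction of those $\mathbf x$ for which the vector is not aligned. For the empty word this fraction is zero. Suppose that the length of $\omega$ is a multiple of three. Outside a fraction $3\delta'$ of the cell, the three points $F_\omega\mathbf x$, $F_{\omega1}\mathbf x$ and $F_{\omega2}\mathbf x$ lie in $\mathcal K$. For such $\mathbf x$, an aligned vector stays aligned under all four choices of the next two letters, by rule 1. Any other vector becomes aligned under at least one choice, by rules 3 and 2.

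Averaging over the four choices, we find a pair $ij$ with $b_{\omega ij}\le\frac34b_\omega+3\delta'$. The forced third letter adds at most $\delta'$. Repeating this selection, we obtain arbitrarily long words with $b_\omega\le16\delta'$ after each block of three letters, and $b_\omega\le18\delta'$ at all intermediate steps.

At each step, the logarithm of the length of the vector thus increases by at least $\ell-C$, outside a fraction $19\delta'$ of the cell. On that fraction, by (16), it decreases by at most $\ell+C+C|\ln|\psi||$. Here $\psi$ is evaluated at a uniformly distributed point, and $\ln|\psi|$ is integrable. The mean gain per step is therefore at least $(1-38\delta')\ell-C$. Define

$$
J_n(\zeta)=\Big\langle\ln\big\|\big[D(\hat f_{\Pi^{n-1}\zeta}\circ\dots\circ\hat f_\zeta)\big]^{-1}\big\|\Big\rangle .
$$

For small $m$, the selected words of length $n$ satisfy

$$
J_n(\zeta_\omega)\ge(1-39\delta')\,\ell\,n. \tag{21}
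$$

We pass to a stationary state by the standard subadditive argument [14]. The functions $J_n$ are continuous and nonnegative, and they are subadditive because volume is preserved. Cutting an orbit into blocks of length $l$ in all $l$ possible ways gives

$$
J_n(\zeta)\le\frac1l\sum_{j=0}^{n-l}J_l(\Pi^j\zeta)+2l\max J_1 .
$$

Let $\nu$ be a weak limit of the uniform measures on the orbit segments in (21). It is $\Pi$-invariant, and $l^{-1}\int J_l\,d\nu\ge(1-39\delta')\ell$ for every $l$.

The map $(\zeta,\mathbf x)\mapsto(\Pi\zeta,\hat f_\zeta\mathbf x)$ preserves the product of $\nu$ and the normalized volume. By the theorems of Kingman and Oseledets, the tracer exponents per cycle, $\Lambda_1\ge\Lambda_2\ge\Lambda_3$, exist almost everywhere, and

$$
\int\langle-\Lambda_3\rangle\,d\nu\ge(1-39\delta')\ell .
$$

Replacing $\nu$ by a suitable ergodic component preserves this inequality.

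Let $\mathcal A$ be the invariant set where $-\Lambda_3<\ell/2$, and let $|\mathcal A|$ be its measure. On the complement, the integral of $-\Lambda_3$ is at most that of $\ln\|(D\hat f_\zeta)^{-1}\|$. By (14) and (16), this is at most $(1-|\mathcal A|)\ell+C$. Hence

$$
(1-39\delta')\ell\le\tfrac12|\mathcal A|\,\ell+(1-|\mathcal A|)\ell+C,
$$

and $|\mathcal A|\le80\delta'=\delta$ for small $m$. The volume of the slice of $\mathcal A$ over $\zeta$ is $\Pi$-invariant, so it is the same for almost every $\zeta$. The three exponents sum to zero, so outside $\mathcal A$

$$
\Lambda_1\ge-\Lambda_3/2\ge\ell/4. \tag{22}
$$

We now fix $m$ and then $\varepsilon$, depending only on $Pr$ and $\delta$, and return to the layer. In the rescaled units, its horizontal wave vectors form the lattice $2\pi Ra^{-1/4}(\mathbb Z/L_1\times\mathbb Z/L_2)$. Its vertical wave numbers are the multiples of $\pi Ra^{-1/4}$. Both meshes tend to zero, so for every sufficiently large $Ra$ they contain parameters $(\mathbf k_+,\mathbf k_-,m)$ in the open set (6).

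Periodic repetition and the classical reflection across stress-free planes then extend the cell solutions to the whole layer. Lyapunov exponents and volume fractions are unchanged. The suspension of $\nu$ along the flow is the required ergodic measure. The rescaled fields are $O(\varepsilon)$, so $Nu\le2$ and $|\mathbf u|\le Ra^{1/4}$ in the original units. A cycle lasts at most $C/(\varepsilon\mu Ra^{1/2})$ diffusion times. Therefore (22) gives (2) with $c_*=\varepsilon\mu\ell/(4C)$, and the proof is complete.

The same solutions give information on finite separations. In [3] the finite size Lyapunov exponent is $\lambda(R)=\ln\varrho/T(R)$, where $T(R)$ is the mean time needed for a separation to grow from $R$ to $\varrho R$. The rescaling used there predicts that $\lambda(R)/Ra^{1/2}$ is independent of $Ra$. For our solutions every such time is at least $(\varrho-1)R/(2Ra^{1/4})$, so

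$$
\lambda(R)\le2Ra^{1/4}/R .
$$

At fixed $R$ the compensated exponent tends to zero, although (2) holds at infinitesimal separations. The collapse observed in [3] is thus a property of the large-scale flow of that experiment, and does not follow from the square-root law.

The upper bound in (4) applies to all smooth solutions, whereas the lower bound is an existence statement. The solutions constructed here have cells of size of order $Ra^{-1/4}$, their constant $c_*$ is very small, and we do not claim that they are stable. The proof also uses stress-free plates in an essential way. Whether (2) holds for attracting states, or between no-slip plates, is not settled here.

\* \* \*
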